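\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,mathtools,amsthm}
\usepackage{hyperref}
\newcommand*{\FF}{\mathbb{F}}
\newcommand*{\RR}{\mathbb{R}}
\newcommand*{\EE}{\mathbb{E}}
\newcommand*{\calO}{\mathcal{O}}
\newcommand*{\A}{\mathtt{A}}
\newcommand*{\FB}{\mathrm{FB}}
\newcommand*{\KL}[2]{\mathrm{KL}(#1\,\|\,#2)}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\shent}{H}
\DeclareMathOperator{\h}{h}
\DeclareMathOperator{\f}{f}
\DeclareMathOperator{\press}{p}
\DeclareMathOperator{\arctanh}{arctanh}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\|}{\|}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

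\title{Nonequilibrium Gibbs states on every nonamenable sofic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shriver proved that the free-boundary Ising state on a free group is nonequilibrium over a typical sofic approximation at intermediate temperatures, and over every sofic approximation at low temperatures. We show that it is nonequilibrium over every sofic approximation as soon as uniqueness fails. We also compute its entropy: at each temperature there is exactly one finite value that the sofic entropy can take. Down to the reconstruction threshold this value is the $\f$ invariant, and every sofic approximation attains it.

The failure of equilibrium is not special to free groups. On any finitely generated nonamenable sofic group we find all equilibrium states of the ferromagnetic Ising model. Whenever the model has more than one Gibbs state, we construct one which has positive entropy and non-maximal pressure over every sofic approximation. It follows that the equivalence of Gibbs and equilibrium states characterizes amenability among sofic groups, even if states of entropy $-\infty$ are disregarded.
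\end{abstract}

\tableofcontents

\section{Overview}
Let $\Gamma$ be a countably infinite sofic group, let $\Sigma$ be a sofic approximation to it, and let $u$ be the energy per site of a finite-range interaction on $\A^\Gamma$, where $\A=\{-1,+1\}$. An invariant measure $\mu$ is called $\Sigma$-\emph{equilibrium} if it maximizes the pressure
\[ \press_\Sigma(\mu)=\h_\Sigma(\mu)-\int u\,d\mu , \]
where $\h_\Sigma$ is sofic entropy. Equilibrium states are always Gibbs \cite{BM}. For amenable groups, invariant Gibbs states are also equilibrium \cite{Tem}. This paper is about the failure of the second implication on other groups.

A Gibbs state can fail to be equilibrium simply because $\Sigma$ carries no good models for it, so that its entropy is $-\infty$. Shriver \cite{Shr23a} found the first of the more substantial examples that concern us here. Consider the Ising model with interaction strength $J$ and no external field on the free group $\FF_r$, $r\ge2$. Its uniqueness and reconstruction thresholds are
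\[ J_{uniq}=\arctanh\frac1{2r-1},\qquad J_{rec}=\arctanh\frac1{\sqrt{2r-1}} . \]
Theorem A of \cite{Shr23a} says that for $J$ between these thresholds and \emph{typical} $\Sigma$, the free-boundary state $\mu^{\FB}$ has entropy equal to its $\f$ invariant and is nonequilibrium. Theorem B there says that $\mu^{\FB}$ is nonequilibrium over \emph{every} $\Sigma$ when $J\ge\min\{2J_{uniq},J_{rec}\}$. Shriver conjectured an estimate which would lower this bound to $(1+\varepsilon)J_{uniq}$ for large $r$, and raised the possibility that $J>J_{uniq}$ is enough for all $r\geq2$.

We prove that $J>J_{uniq}$ is enough, and we replace ``typical'' by ``every'' in the computation of the entropy. We then replace the free group by an arbitrary nonamenable sofic group.

\subsection{Statements of main results}
We consider the Ising model with interaction strength $J>0$ and external field $B\ge0$; negative fields follow by symmetry. The maximum of $\press_\Sigma$ turns out not to depend on $\Sigma$ (Lemma~\ref{lem:pressure}), and we denote it by $\press(J,B)$.

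For the first theorem put $d=2r$, $\theta=\tanh J$ and $\phi(z)=z\log z$. Consider the free-boundary state on the rooted tree in which each vertex has $d-1$ children. Let $\pi_0$ be the limit, as $R\to\infty$, of the law of the conditional mean of the root spin given the spins at depth $R$. Define
\begin{equation}\label{eq:hstar}
\begin{gathered}
z(a_1,\dots,a_d)=\frac12\prod_{i=1}^d(1+\theta a_i)+\frac12\prod_{i=1}^d(1-\theta a_i),\\
h_*(J)=\f(\mu^{\FB})+\int\phi(z)\,d\pi_0^{\otimes d}-r\iint\phi(1+\theta ab)\,\pi_0(da)\,\pi_0(db).
\end{gathered}
\end{equation}

\begin{mainthm}\label{thm:free}
Let $\Gamma=\FF_r$ with $r\ge2$, and let $B=0$.
\begin{enumerate}
\item If $J>J_{uniq}$ then $\sup_\Sigma\press_\Sigma(\mu^{\FB})<\press(J,0)$. In particular $\mu^{\FB}$ is nonequilibrium over every sofic approximation.
\item For every $J>0$ and every $\Sigma$, the entropy $\h_\Sigma(\mu^{\FB})$ is either $-\infty$ or $h_*(J)$.
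\item If $J\le J_{rec}$ then $\h_\Sigma(\mu^{\FB})=h_*(J)=\f(\mu^{\FB})$ for every $\Sigma$. If $J>J_{rec}$ then both values in part 2 occur.
\end{enumerate}
\end{mainthm}

\emph{Remarks}:
\begin{enumerate}
\item The range in part 1 is optimal, since a unique Gibbs state must be equilibrium.
\item Whether a measure can have two different finite sofic entropies is a well-known question, recalled in \cite{Shr23a}. We do not answer it, but part 2 shows that $\mu^{\FB}$ is not an example at any temperature.
\item The proof also shows that $h_*(J)$ is the Rokhlin entropy of $\mu^{\FB}$ for every $J$; see the end of Section~\ref{sec:free}.
\end{enumerate}

In the next two theorems $\Gamma$ is a finitely generated nonamenable sofic group, and the model is defined on any of its Cayley graphs. We write $\mu^+$ and $\mu^-$ for the plus and minus states.

\begin{mainthm}\label{thm:general}
Suppose that the Ising model with parameters $J>0$, $B\ge0$ has more than one Gibbs state. Then it has an ergodic Gibbs state $\nu$ such that
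\[ \inf_\Sigma\h_\Sigma(\nu)>0\qquad\text{and}\qquad\sup_\Sigma\press_\Sigma(\nu)<\press(J,B). \]
If $B=0$ then $\nu$ can be taken invariant under the global spin flip. If $B>0$ we can take $\nu=\mu^-$.
\end{mainthm}

\begin{cor}\label{cor:amenable}
Let $\Sigma$ be a sofic approximation to a countably infinite group $\Gamma$. Then $\Gamma$ is amenable if and only if, for every finite-range interaction on $\A^\Gamma$, every invariant Gibbs state of positive $\Sigma$-entropy is $\Sigma$-equilibrium.
\end{cor}

The nonequilibrium statements come from a complete list of the equilibrium states. For $0<\lambda<1$, call $\Sigma$ \emph{$\lambda$-split} if, along some subsequence, its graphs $(V_n,E_n)$ contain sets $W_n\subset V_n$ such that $\abs{W_n}/\abs{V_n}\to\lambda$ and only $o(\abs{V_n})$ edges leave $W_n$.

\begin{mainthm}\label{thm:class}
Let $\Sigma$ be any sofic approximation to $\Gamma$. If $B>0$ or $\mu^+=\mu^-$, then $\mu^+$ is the only $\Sigma$-equilibrium state. Otherwise the $\Sigma$-equilibrium states are exactly $\mu^+$, $\mu^-$, and the mixtures $\lambda\mu^++(1-\lambda)\mu^-$ for which $\Sigma$ is $\lambda$-split.
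\end{mainthm}

This extends the part of \cite[Theorem C]{Shr23a} which says that $\mu^\pm$ are equilibrium over every sofic approximation to a free group.

\subsection{Some related work}
For amenable groups, Raoufi \cite{Rao} showed that the invariant zero-field Gibbs states are mixtures of $\mu^+$ and $\mu^-$. Theorem~\ref{thm:class} says that on nonamenable groups this remains true of equilibrium states, while Theorem~\ref{thm:general} shows that it is false for Gibbs states whenever $\mu^+\ne\mu^-$. Jonasson and Steif \cite{JS} characterized nonamenability by the existence of a phase transition in a nonzero field.

The strategy for Theorem~\ref{thm:class} is to differentiate the pressure in $J$ and recognize a Gibbs state from its energy. It goes back to Lebowitz \cite{Leb}, and was used on locally tree-like graphs by Montanari, Mossel and Sly \cite{MMS}, building on Dembo and Montanari \cite{DM}. We can carry it out on all nonamenable sofic groups because of a continuity theorem of Hutchcroft \cite{Hut}.

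The closest result to parts 2 and 3 of Theorem~\ref{thm:free} is \cite{Shr23b}: over typical $\Sigma$, the entropy of $\mu^{\FB}$ is $\f(\mu^{\FB})$ for $J\le J_{rec}$ and is $-\infty$ for $J>J_{rec}$. Good models exist over every $\Sigma$ when $\mu^{\FB}$ is a factor of iid. This was proved for part of the non-uniqueness range by Nam, Sly and Zhang \cite{NSZ}, and recently for all $J\le J_{rec}$ by OpenAI \cite{OAI}. Those results do not determine the entropy.

To determine it we use random-order entropy bounds. The upper bound is known \cite{Sew,AP}. Alpeev \cite{Alp} proved the lower bound for \emph{unique} Gibbs states. Our Proposition~\ref{prop:bounds} proves it for any ergodic Ising Gibbs state that has good models. It uses the monotonicity of free energy and the metastability of Gibbs microstates under Glauber dynamics, ideas which we take from \cite{Hol,Shr20,Shr21}. The two bounds agree for $\mu^{\FB}$ by a theorem of Yu and Polyanskiy \cite{YP}. The same mechanism gives the entropy of the stochastic block model in \cite{ACGP}, and \eqref{eq:hstar} is a Bethe functional of the kind studied in \cite{CKPZ}. Those papers treat particular random graphs, whereas here the graph sequence is arbitrary.

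\section{Definitions}
Let $S\subset\Gamma\setminus\{e\}$ be a finite symmetric generating set and let $d=\abs S$. The Cayley graph has edges $\{g,sg\}$, and $\Lambda_R$ is its ball of radius $R$ about $e$. The shift action is $(\gamma\cdot x)(g)=x(g\gamma)$. For finite $F$ we write $x_F=\prod_{g\in F}x(g)$, and $x|_F$ denotes restriction. A function is \emph{local} if it depends on finitely many spins.

\subsection{Sofic entropy}
A sofic approximation is a sequence $\Sigma=(\sigma_n\colon\Gamma\to\Sym(V_n))$ of asymptotically multiplicative, asymptotically free maps with $N=\abs{V_n}\to\infty$. All our sofic approximations are deterministic. Let $G_n=(V_n,E_n)$ be the graph which joins $v\ne w$ when $\sigma_n(s)v=w$ and $\sigma_n(s^{-1})w=v$ for some $s\in S$. Its degrees are at most $d$. For each finite $F\subset\Gamma$, all but $o(N)$ vertices $v$ are \emph{$F$-regular}: the map $g\mapsto\sigma_n(g)v$ is injective on $F\cup SF$ and carries the edges at each $g\in F$ onto the edges at its image.

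For $x\in\A^{V_n}$ and $\zeta\in\Prob(\A^{V_n})$ put
\[ (\Pi_vx)(g)=x(\sigma_n(g)v),\qquad P_x=\frac1N\sum_{v}\delta_{\Pi_vx},\qquad P_\zeta=\sum_x\zeta\{x\}P_x . \]
With $\Omega(\sigma_n,\calO)=\{x: P_x\in\calO\}$, the sofic entropy is
\[ \h_\Sigma(\mu)=\inf_{\calO\ni\mu}\limsup_{n\to\infty}\frac1N\log\abs{\Omega(\sigma_n,\calO)}, \]
where $\calO$ runs over weak neighborhoods of $\mu$. It is upper semicontinuous. It is finite, and then nonnegative, exactly when $P_{x_n}\to\mu$ along a subsequence for some $x_n\in\A^{V_n}$. Such $x_n$ are called \emph{good models} for $\mu$.

\subsection{The Ising model}
For an invariant measure $\mu$ let
\[ c(\mu)=\frac12\sum_{s\in S}\int x(e)x(s)\,d\mu,\qquad m(\mu)=\int x(e)\,d\mu , \]
so that $\press_\Sigma(\mu)=\h_\Sigma(\mu)+Jc(\mu)+Bm(\mu)$. The Ising measure on $G_n$ is
\[ \xi_n\{x\}=Z_n(J,B)^{-1}\exp\Big(J\sum_{vw\in E_n}x(v)x(w)+B\sum_v x(v)\Big). \]
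For finite $\Lambda\subset\Gamma$, let $\gamma_\Lambda(\cdot\mid x)$ be the Ising measure on $\Lambda$ with boundary condition $x$. A measure is \emph{Gibbs} if these are its conditional laws. The plus and minus states $\mu^\pm=\mu^\pm_{J,B}$ are ergodic, and every Gibbs state lies between them in the stochastic order. We use these facts and the Griffiths inequalities freely; see \cite{Geo}. Two stochastically ordered measures with the same single-site means are equal.

We rely on three further results.
\begin{enumerate}
\item[(F1)] The maximum of $\press_\Sigma$ is attained and equals $\limsup_n\frac1N\log Z_n(J,B)$ \cite{Chu}.
\item[(F2)] Every $\Sigma$-equilibrium state is Gibbs \cite{BM}.
\item[(F3)] If $\Gamma$ is nonamenable, then $\mu^+_{J,B}$ is a weakly continuous function of $(J,B)\in(0,\infty)\times[0,\infty)$ \cite[Theorem 1.3]{Hut}.
\end{enumerate}

On $\FF_r$ we take $S$ to be the free generators and their inverses. Then $\mu^{\FB}$ is the Markov chain with uniform marginals in which neighbors agree with probability $(1+\theta)/2$. It is ergodic. Writing $\shent(\cdot)$ also for the binary entropy function,
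\[ \f(\mu^{\FB})=\log2-rI,\qquad\text{where } I=\log2-\shent\big(\tfrac{1-\theta}2\big)=\tfrac12\phi(1+\theta)+\tfrac12\phi(1-\theta). \]
We have $\mu^+\ne\mu^-$ if and only if $J>J_{uniq}$, and $\pi_0=\delta_0$ if and only if $J\le J_{rec}$ \cite{BRZ}.

\section{The equilibrium states (Proof of Theorem \ref{thm:class})}
In this section $\Gamma$ is nonamenable.

\subsection{The pressure}
\begin{lemma}\label{lem:pressure}
For every $\Sigma$, $J>0$ and $B\ge0$, the sequence $\frac1N\log Z_n(J,B)$ converges to
\[ \press(J,B)=\log(2\cosh B)+\int_0^Jc(\mu^+_{j,B})\,dj . \]
Moreover $\partial_J\press=c(\mu^+_{J,B})$ for $B\ge0$, and $\partial_B\press=m(\mu^+_{J,B})$ for $B>0$.
\end{lemma}
\begin{proof}
Suppose first that $B>0$. We show that the free-boundary measures on $\Lambda_R$ converge to $\mu^+$, by the argument used for trees in \cite{DM}. Let $m_R(b)$ be the mean of $x(e)$ in the free-boundary model on $\Lambda_R$ with field $B$ on $\Lambda_{R-1}$ and field $b\ge0$ on $\Lambda_R\setminus\Lambda_{R-1}$. This is concave in $b$ by the GHS inequality \cite{GHS}. The Griffiths inequalities give $m_R(0)\ge m_{R-1}(B)$ and $m_R(B+dJ)\ge m(\mu^+)$. Hence
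\[ m(\mu^+)-m_R(B)\le\frac{dJ}B\big(m_R(B)-m_R(0)\big)\le\frac{dJ}B\big(m_R(B)-m_{R-1}(B)\big). \]
The right side tends to $0$ because $m_R(B)$ is bounded and nondecreasing in $R$. So the free limit, an invariant Gibbs state, has the same magnetization as $\mu^+$ and is equal to it.

If $v$ is $\Lambda_R$-regular and $F\subset\Lambda_R$, the Griffiths inequalities place the $\xi_n$-mean of $(\Pi_vx)_F$ between the means of $x_F$ on $\Lambda_R$ with free and with plus boundary conditions. Therefore $P_{\xi_n}\to\mu^+$. The two partial derivatives of $\frac1N\log Z_n$ are bounded, and they converge to $c(\mu^+)$ and $m(\mu^+)$. Integrating in $J$ from $0$ gives the formula for $B>0$. It extends to $B=0$ by (F3), since $\frac1N\log Z_n$ is $1$-Lipschitz in $B$. The formulas for the derivatives follow by integrating in the relevant variable and using (F3).
\end{proof}

\subsection{A pressure gap}
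The next lemma is due to Lebowitz \cite{Leb}. We include the short proof.

\begin{lemma}\label{lem:leb}
Let $B=0$. If $\mu$ is an invariant Gibbs state which is not a mixture of $\mu^+$ and $\mu^-$, then $c(\mu)<c(\mu^+)$.
\end{lemma}
\begin{proof}
We may assume $\mu^+\ne\mu^-$, so that $\mu^+(x_F)\ge m(\mu^+)^{\abs F}>0$ for all finite $F$. Take finite sets $F,F'\subset\Lambda$. Let $x$ and $x'$ be independent Ising configurations on $\Lambda$, with plus and arbitrary boundary conditions respectively, and let $\tau=xx'$. Given $\tau$, the configuration $x$ follows an Ising model with couplings $J(1+\tau(g)\tau(g'))\ge0$ and nonnegative fields. Thus $\EE[x_F\mid\tau]\ge0$, and so
\[ \EE\big[x_F(1-\tau_F)(1\pm\tau_{F'})\big]\ge0 . \]
Expand this, average the second boundary condition over $\mu$, and let $\Lambda\uparrow\Gamma$. We obtain
\[ \mu^+(x_F)-\mu(x_F)\ge\abs*{\mu^+(x_{F\triangle F'})\mu(x_{F'})-\mu^+(x_{F'})\mu(x_{F\triangle F'})} . \]

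In particular $c(\mu)\le c(\mu^+)$. If equality holds, the left side vanishes whenever $F$ is an edge. The ratio $\mu(x_{F'})/\mu^+(x_{F'})$ is then unchanged when $F'$ is replaced by its symmetric difference with an edge. Since the Cayley graph is connected, the ratio depends only on the parity of $\abs{F'}$. It is $1$ for even sets, and for odd sets it is $m(\mu)/m(\mu^+)=2\lambda-1$ with $\lambda\in[0,1]$. Hence $\mu=\lambda\mu^++(1-\lambda)\mu^-$.
\end{proof}

\begin{prop}\label{prop:gap}
Let $\mu$ be an invariant Gibbs state. Suppose either that $B=0$ and $\mu$ is not a mixture of $\mu^+$ and $\mu^-$, or that $B>0$ and $\mu\ne\mu^+$. Then $\sup_\Sigma\press_\Sigma(\mu)<\press(J,B)$.
\end{prop}
\begin{proof}
Applying (F1) and Lemma~\ref{lem:pressure} at other parameters $(J',B')$ gives
\[ \press_\Sigma(\mu)\le\press(J',B')+(J-J')c(\mu)+(B-B')m(\mu), \]
and the right side does not involve $\Sigma$. If $B=0$ then $c(\mu)<\partial_J\press(J,0)$ by Lemma~\ref{lem:leb}, and we take $B'=0$ and $J'$ slightly less than $J$. If $B>0$ then $m(\mu)<m(\mu^+)=\partial_B\press(J,B)$, and we take $J'=J$ and $B'$ slightly less than $B$.
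\end{proof}

\subsection{Proof of Theorem \ref{thm:class}}
For $B>0$, (F1), (F2) and Proposition~\ref{prop:gap} show that $\mu^+$ is the unique equilibrium state. Let $B\downarrow0$. By (F3) and upper semicontinuity of $\h_\Sigma$, the state $\mu^+$ is also equilibrium at $B=0$, and by symmetry so is $\mu^-$. In particular $\h_\Sigma(\mu^+)$ is independent of $\Sigma$. By (F2) and Proposition~\ref{prop:gap}, the only other candidates at $B=0$ are the measures $\mu_\lambda=\lambda\mu^++(1-\lambda)\mu^-$ with $0<\lambda<1$ and $\mu^+\ne\mu^-$.

Suppose $\mu_\lambda$ is equilibrium. Then it has good models $x_n$ along a subsequence. Choose an invariant set of full $\mu^+$-measure and zero $\mu^-$-measure, and a clopen set $C$ which differs from it by $\mu_\lambda$-measure less than $\varepsilon$. The set $\{v:\Pi_vx_n\in C\}$ has limiting density within $\varepsilon$ of $\lambda$, and at most $(2d\varepsilon+o(1))N$ edges leave it. A diagonal argument shows that $\Sigma$ is $\lambda$-split.

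Conversely, let $W_n$ witness that $\Sigma$ is $\lambda$-split along the subsequence $\Sigma'$, and let $T_n$ flip the spins outside $W_n$. Suppose $P_{x_n}\to\mu^+$. The averages of $\delta_{\Pi_vx_n}$ over $W_n$ and over its complement have invariant limit points, because $o(N)$ edges leave $W_n$. These limit points average to the ergodic measure $\mu^+$, so both equal $\mu^+$. Hence $P_{T_nx_n}\to\mu_\lambda$. It follows that for each neighborhood $\calO$ of $\mu_\lambda$ there is a neighborhood $\calO'$ of $\mu^+$ with $T_n\Omega(\sigma_n,\calO')\subset\Omega(\sigma_n,\calO)$ for all large $n$ in the subsequence. So
\[ \h_\Sigma(\mu_\lambda)\ge\h_{\Sigma'}(\mu^+)=\h_\Sigma(\mu^+). \]
Since $c(\mu_\lambda)=c(\mu^+)$, the measure $\mu_\lambda$ is equilibrium. \qed

\section{Entropy bounds for Gibbs states}\label{sec:bounds}
For $\alpha\in[0,1]$, let $\omega$ contain each element of $\Gamma\setminus\{e\}$ independently with probability $\alpha$. Define
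\[ \overline H_R(\alpha)=\EE_\omega\shent_\mu\big(x(e)\bigm| x|_{\omega\cap\Lambda_R}\big),\qquad
\underline H_R(\alpha)=\EE_\omega\shent_\mu\big(x(e)\bigm| x|_{\omega\cup(\Gamma\setminus\Lambda_R)}\big). \]
The first quantity decreases with $R$ and the second increases. Put
\[ \overline h(\mu)=\lim_{R\to\infty}\int_0^1\overline H_R(\alpha)\,d\alpha,\qquad
\underline h(\mu)=\lim_{R\to\infty}\int_0^1\underline H_R(\alpha)\,d\alpha . \]
Taking $R=0$ shows that every Gibbs state satisfies
\begin{equation}\label{eq:positive}
\underline h(\mu)\ge\shent\Big(\frac1{1+e^{2(dJ+B)}}\Big)>0 .
\end{equation}

\begin{prop}\label{prop:bounds}
If $\mu$ is an ergodic Gibbs state and $\h_\Sigma(\mu)>-\infty$, then
\[ \underline h(\mu)\le\h_\Sigma(\mu)\le\overline h(\mu). \]
\end{prop}

The point is that one good model for $\mu$ forces the existence of many. We produce them by running Glauber dynamics from it.

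\subsection{Glauber dynamics}
Let $K_v$ be the Markov kernel which resamples the spin at $v$ from its Ising conditional law given the other spins. In Glauber dynamics each vertex applies $K_v$ at the rings of an independent rate-one Poisson clock, using a fresh uniform variable each time. We write $\zeta_t$ and $\mu_t$ for the evolutions of measures $\zeta$ on $\A^{V_n}$ and $\mu$ on $\A^\Gamma$. Gibbs states are stationary.

For the spin at a given vertex and time $t\le T$ to depend on anything at distance $R$ or more, the clocks along some path of $R$ vertices must ring in order. This has probability at most $(dT)^R/R!$. Coupling the dynamics near a regular vertex with the dynamics on $\Gamma$ therefore gives, for each fixed $T$,
\begin{equation}\label{eq:local}
P_{\zeta_n}\to\mu\quad\Longrightarrow\quad P_{\zeta_{n,t}}\to\mu_t\ \text{ uniformly in }t\in[0,T].
\end{equation}

We measure how far $\zeta\in\Prob(\A^{V_n})$ is from being stationary by
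\[ D(\zeta)=\frac1N\sum_v\KL{\zeta}{\zeta K_v}. \]

\begin{lemma}\label{lem:dissipation}
For every $\zeta$ we have $\int_0^\infty D(\zeta_t)\,dt\le C_0:=\log2+dJ+2B$.
\end{lemma}
\begin{proof}
The chain rule gives $\KL{\zeta}{\xi_n}-\KL{\zeta K_v}{\xi_n}=\KL{\zeta}{\zeta K_v}$. Also $\frac d{dt}\zeta_t=\sum_v(\zeta_tK_v-\zeta_t)$, and $\zeta_t$ has full support for $t>0$. By convexity of relative entropy,
\[ \frac d{dt}\KL{\zeta_t}{\xi_n}\le\sum_v\big(\KL{\zeta_tK_v}{\xi_n}-\KL{\zeta_t}{\xi_n}\big)=-ND(\zeta_t). \]
Finally $0\le\KL{\,\cdot\,}{\xi_n}\le\max_x\log(1/\xi_n\{x\})\le C_0N$.
\end{proof}

Given a finite $\Lambda\subset\Gamma$ and a $\Lambda$-regular vertex $v$, let $q_{v,x}\in\Prob(\A^\Lambda)$ be the conditional law under $\zeta_n$ of the spins in $\sigma_n(\Lambda)v$, given that all other spins agree with $x$.

\begin{lemma}\label{lem:nearlygibbs}
Suppose that $D(\zeta_n)\to0$ and $P_{\zeta_n}\to\mu$ along a subsequence. Then along that subsequence, for each finite $\Lambda$,
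\[ \frac1N\sum_{v\ \Lambda\text{-regular}}\EE_{x\sim\zeta_n}\norm*{q_{v,x}-\gamma_\Lambda(\cdot\mid\Pi_vx)}_{TV}\longrightarrow0 . \]
In particular $\mu$ is Gibbs.
\end{lemma}
\begin{proof}
Fix a boundary condition $\eta$ for $\Lambda$. The function $q\mapsto\sum_{g\in\Lambda}\KL{q}{qK_g}$ is continuous on $\Prob(\A^\Lambda)$, since the resampling probabilities are positive. It vanishes only at $\gamma_\Lambda(\cdot\mid\eta)$, since the dynamics on $\Lambda$ is irreducible. Only finitely many boundary spins matter. So by compactness, for each $\varepsilon>0$ there is $C_\varepsilon$ such that for all $q$ and $\eta$
\[ \norm{q-\gamma_\Lambda(\cdot\mid\eta)}_{TV}\le\varepsilon+C_\varepsilon\sum_{g\in\Lambda}\KL{q}{qK_g}. \]
For $w=\sigma_n(g)v$, the chain rule gives $\EE\,\KL{q_{v,x}}{q_{v,x}K_g}=\KL{\zeta_n}{\zeta_nK_w}$. Each $\sigma_n(g)$ is a permutation, so the average in the statement is at most $\varepsilon+C_\varepsilon\abs\Lambda D(\zeta_n)$. This proves the convergence. Testing against local functions shows that $\mu$ is unchanged by resampling $\Lambda$ from $\gamma_\Lambda$, so $\mu$ is Gibbs.
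\end{proof}

\subsection{Proof of Proposition \ref{prop:bounds}}
Give the vertices independent uniform labels in $[0,1]$ and apply the chain rule for entropy in the order of the labels. For any $\zeta\in\Prob(\A^{V_n})$ this gives
\begin{equation}\label{eq:chain}
\shent(\zeta)=\sum_v\int_0^1\EE_\omega\shent_\zeta\big(x(v)\bigm| x|_\omega\big)\,d\alpha ,
\end{equation}
where now $\omega$ is a Bernoulli$(\alpha)$ subset of $V_n\setminus\{v\}$.

For the upper bound, let $\calO\ni\mu$ be convex and let $\zeta$ be uniform on $\Omega(\sigma_n,\calO)$, so that $P_\zeta\in\calO$. At each $\Lambda_R$-regular $v$, drop the conditioning outside $\sigma_n(\Lambda_R)v$ in \eqref{eq:chain}. Conditional entropy is a concave, continuous function of the joint law. So $\frac1N\log\abs{\Omega(\sigma_n,\calO)}$ is at most $o(1)$ plus the value of $\int_0^1\overline H_R$ computed for $P_\zeta$. Let $n\to\infty$, then $\calO\downarrow\mu$, then $R\to\infty$.

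For the lower bound, pass to a subsequence with good models $x_n$ for $\mu$, and start the dynamics at $x_n$. Since $\mu$ is stationary, \eqref{eq:local} lets us choose $T_n\to\infty$ such that $P_{(\delta_{x_n})_t}\to\mu$ uniformly in $t\le T_n$. By Lemma~\ref{lem:dissipation} there are times $t_n\le T_n$ for which $\zeta_n=(\delta_{x_n})_{t_n}$ satisfies $D(\zeta_n)\le 2C_0/T_n$. Thus Lemma~\ref{lem:nearlygibbs} applies to $\zeta_n$.

Fix $\Lambda=\Lambda_R$, and for $q\in\Prob(\A^\Lambda)$ let
\[ \Theta(q)=\int_0^1\EE_\omega\shent_q\big(x(e)\bigm| x|_{\omega\cap\Lambda}\big)\,d\alpha . \]
This is uniformly continuous in $q$. In \eqref{eq:chain}, condition additionally on all spins outside $\sigma_n(\Lambda)v$. By Lemma~\ref{lem:nearlygibbs},
\[ \frac{\shent(\zeta_n)}N\ge\frac1N\sum_{v\ \Lambda\text{-regular}}\EE\,\Theta(q_{v,x})\longrightarrow\int\Theta\big(\gamma_\Lambda(\cdot\mid x)\big)\,\mu(dx)=\int_0^1\underline H_R(\alpha)\,d\alpha . \]
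Hence $\liminf\shent(\zeta_n)/N\ge\underline h(\mu)$.

Any limit point of the law of $P_x$, for $x\sim\zeta_n$, is supported on invariant measures and has barycenter $\mu$. By ergodicity it is $\delta_\mu$. So $\zeta_n(\Omega(\sigma_n,\calO))\to1$ for every neighborhood $\calO$ of $\mu$, and therefore $\shent(\zeta_n)\le\log\abs{\Omega(\sigma_n,\calO)}+o(N)$. \qed

\section{Nonequilibrium on every nonamenable group (Proof of Theorem \ref{thm:general})}
A \emph{factor of iid} is the law of an equivariant measurable function of independent, identically distributed labels on $\Gamma$. We need two standard properties.

\begin{lemma}\label{lem:fiid}
Let $\nu\in\Prob(\A^\Gamma)$ be a weak limit of factors of iid. Then $\h_\Sigma(\nu)\ge0$ for every $\Sigma$. If $\Gamma$ is nonamenable, then $\nu$ is ergodic.
\end{lemma}
\begin{proof}
A factor of iid is a weak limit of factors given by rules of finite radius. Applying such a rule to independent labels on $V_n$ produces good models, by Chebyshev's inequality. The first claim follows from upper semicontinuity.

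Let $M=\frac1d\sum_{s\in S}s$ be the averaging operator. For an iid process, the representation of $\Gamma$ on mean-zero functions embeds in a multiple of the regular representation. By Kesten's criterion there is $\rho<1$ such that $\Cov(\psi,M\psi)\le\rho\Var(\psi)$ for every factor of iid and every local $\psi$. This inequality passes to $\nu$, and then by density to all $\psi\in L^2(\nu)$. So invariant functions are constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $\nu_0$ be the uniform product measure if $B=0$, and the point mass at the all-minus configuration if $B>0$. Let $\nu_t$ be its Glauber evolution. Each $\nu_t$ is a factor of iid, the labels being the initial spins, clocks and uniform variables.

Fix one sofic approximation and let $\zeta_n$ be the corresponding product measure on $\A^{V_n}$. By Lemma~\ref{lem:dissipation} and Fatou's lemma,
\[ \int_0^\infty\liminf_{n\to\infty}D(\zeta_{n,t})\,dt\le C_0 . \]
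So there are times $t_k$ with $\liminf_nD(\zeta_{n,t_k})<1/k$. Passing to a subsequence, we may assume that $\nu_{t_k}$ converges to some $\nu$. By \eqref{eq:local} we can choose increasing $n_k$ with $D(\zeta_{n_k,t_k})\to0$ and $P_{\zeta_{n_k,t_k}}\to\nu$. Then $\nu$ is Gibbs by Lemma~\ref{lem:nearlygibbs}.

By Lemma~\ref{lem:fiid}, $\nu$ is ergodic and has finite entropy over \emph{every} $\Sigma$. Proposition~\ref{prop:bounds} and \eqref{eq:positive} then give $\inf_\Sigma\h_\Sigma(\nu)>0$.

By hypothesis $\mu^+\ne\mu^-$. If $B=0$, every $\nu_t$ is invariant under the spin flip, and hence so is $\nu$. The only flip-invariant mixture of $\mu^+$ and $\mu^-$ is $\frac12(\mu^++\mu^-)$, which is not ergodic. So $\nu$ is not such a mixture. If $B>0$, the dynamics preserves the stochastic order and fixes $\mu^-$. So $\nu$ is a Gibbs state dominated by $\mu^-$, that is, $\nu=\mu^-$. In both cases Proposition~\ref{prop:gap} applies.
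\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:amenable}]
For amenable $\Gamma$, sofic entropy is Kolmogorov--Sinai entropy \cite{KL}, and invariant Gibbs states are equilibrium by \cite{Tem}.

Otherwise choose a finite symmetric $S$ generating a nonamenable subgroup $\Gamma_0$. Take $B=0$, and $J$ so large that $\mu^+\ne\mu^-$ on $\Gamma_0$; this is possible by the Peierls argument (see \cite{JS}). Section~\ref{sec:bounds} does not need $S$ to generate $\Gamma$, provided $(\Lambda_R)$ is taken to be an exhaustion of $\Gamma$ by finite sets with $\Lambda_0=\{e\}$. The construction above thus gives a flip-invariant Gibbs state $\nu$ on $\A^\Gamma$ with $\h_\Sigma(\nu)>0$, and the proof of Lemma~\ref{lem:fiid} shows that $\nu$ is ergodic under $\Gamma_0$.

Let $\nu'$ be its marginal on $\Gamma_0$ and let $\Sigma'$ be the restriction of $\Sigma$ to $\Gamma_0$. Good models for $\nu$ are good models for $\nu'$, and $\Sigma$ and $\Sigma'$ define the same graphs $G_n$. By Proposition~\ref{prop:gap} for $\Gamma_0$ and (F1) for $\Gamma$,
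\[ \press_\Sigma(\nu)\le\press_{\Sigma'}(\nu')<\lim_n\tfrac1N\log Z_n(J,0)=\max\press_\Sigma . \qedhere \]
\end{proof}

\section{The entropy of the free boundary state (Proof of Theorem \ref{thm:free})}\label{sec:free}
From now on $\Gamma=\FF_r$, $d=2r\ge4$ and $B=0$.

\subsection{The two bounds agree}
Take the free-boundary state on the rooted $(d-1)$-ary tree with root $o$. Give the vertices independent uniform labels, and \emph{reveal} the spins whose label is less than $\alpha$; the root may be revealed. Let $a_{\alpha,R}$ be the conditional mean of $x(o)$ given the labels, the revealed spins, and all spins at depth at least $R$. Let $a^\circ_{\alpha,R}$ be its conditional mean given only the labels and the revealed spins of depth at most $R$. Both converge as $R\to\infty$ by the martingale theorems. Call the laws of the limits $\pi_\alpha$ and $\pi^\circ_\alpha$. They are symmetric about $0$, and $\pi_0$ is the measure in \eqref{eq:hstar}.

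The laws at depth $R+1$ are obtained from those at depth $R$ by the belief propagation operator, whose ``survey'' channel is here erasure with probability $1-\alpha$. Yu and Polyanskiy \cite[Theorem 1]{YP} prove that, for any symmetric survey channel and any branching number at least $2$, the iterates of this operator from all nontrivial symmetric initial channels converge weakly to the same limit. Our two initial channels are perfect observation and the survey itself, and both are nontrivial when $\alpha>0$. Therefore
\begin{equation}\label{eq:BI}
\pi_\alpha=\pi_\alpha^\circ\qquad\text{for all }\alpha\in(0,1].
\end{equation}

Deleting $e$ splits $\FF_r$ into $d$ copies of the rooted tree. Suppose we observe data in each branch, and the conditional mean $a_i$ of the root of branch $i$ given its own data has symmetric law $\pi^i$. Given $x(e)=y$, the $a_i$ are independent with laws $(1+y\theta a)\pi^i(da)$. They are sufficient for $x(e)$, and their unconditional joint law has density $z$ with respect to $\pi^1\otimes\dots\otimes\pi^d$. So the conditional entropy of $x(e)$ given all the data is
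\begin{equation}\label{eq:k}
k(\pi^1,\dots,\pi^d)=\log2-\sum_{i=1}^d\int\phi(1+\theta a)\,\pi^i(da)+\int\phi(z)\,d(\pi^1\otimes\dots\otimes\pi^d).
\end{equation}
Write $k(\pi)=k(\pi,\dots,\pi)$, which is weakly continuous in $\pi$. For $\mu^{\FB}$ we get $\underline H_R(\alpha)\to k(\pi_\alpha)$ and $\overline H_R(\alpha)\to k(\pi^\circ_\alpha)$. By \eqref{eq:BI},
\begin{equation}\label{eq:agree}
\underline h(\mu^{\FB})=\overline h(\mu^{\FB})=\int_0^1k(\pi_\alpha)\,d\alpha .
\end{equation}

\subsection{Evaluating the integral}
\begin{lemma}\label{lem:bethe}
For every $J>0$ we have $\int_0^1k(\pi_\alpha)\,d\alpha=h_*(J)$.
\end{lemma}
\begin{proof}
For symmetric $\pi\in\Prob([-1,1])$ define
\[ \Psi(\pi,\alpha)=(1-\alpha)k(\pi)+d\int\phi(1+\theta a)\,\pi(da)-r\iint\phi(1+\theta ab)\,\pi(da)\pi(db)-rI . \]
Then $\Psi(\pi_0,0)=h_*(J)$. Since $\pi_1$ is uniform on $\{\pm1\}$, we also have $\Psi(\pi_1,1)=dI-rI-rI=0$. We can write $\Psi(\pi,\alpha)=\int g_\alpha\,d\pi^{\otimes d}$ for a function $g_\alpha$ on $[-1,1]^d$ which is symmetric in its arguments. Because $\theta<1$, this function is smooth, with derivatives bounded uniformly in $\alpha$.

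\emph{Step 1: $\pi_\alpha$ is a critical point.} We claim that $\int g_\alpha\,d(\pi'\otimes\pi_\alpha^{\otimes(d-1)})$ is the same for all symmetric $\pi'$. Since $2r=d$, up to terms not involving $\pi'$ it equals
\begin{equation}\label{eq:variation}
(1-\alpha)k(\pi',\pi_\alpha,\dots,\pi_\alpha)+\int\phi(1+\theta a)\,\pi'(da)-\iint\phi(1+\theta ab)\,\pi'(da)\pi_\alpha(db).
\end{equation}
Let the first branch supply a signal $a$ of law $\pi'$, as above. Let $Y$ consist of the signals of law $\pi_\alpha$ from the other $d-1$ branches, together with $x(e)$ itself revealed with probability $\alpha$. As $\pi_\alpha$ is a fixed point of belief propagation, $b=\EE[x(e)\mid Y]$ has law $\pi_\alpha$. The joint law of $(a,Y)$ has density $1+\theta ab$ with respect to the product of its marginals. So, writing $\mathrm I$ for mutual information, \eqref{eq:variation} is
\[ \shent(x(e)\mid a,Y)+\mathrm I(x(e);a)-\mathrm I(Y;a). \]
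Since $a$ and $Y$ are independent given $x(e)$, this equals $\shent(x(e)\mid Y)$, which does not involve $\pi'$.

\emph{Step 2: second-order terms.} Let $Q(\alpha)=\int a^2\,\pi_\alpha(da)$. For $\alpha<\alpha'$ put $\Delta=\pi_{\alpha'}-\pi_\alpha$ and $\delta=Q(\alpha')-Q(\alpha)$. The limits $\lim_Ra_{\alpha,R}$ form a martingale in $\alpha$. Hence $\delta\in[0,1]$, and Taylor's theorem gives $\abs{\int\psi\,d\Delta}\le\frac12\norm{\psi''}_\infty\delta$ for $\psi\in C^2[-1,1]$. Expand $(\pi_\alpha+\Delta)^{\otimes d}$. The terms with one factor of $\Delta$ contribute nothing, by Step 1. Applying the Taylor bound in one variable at a time, a term with $j\ge2$ factors contributes $O(\delta^j)$. Thus $\Psi(\pi_{\alpha'},\alpha)-\Psi(\pi_\alpha,\alpha)=O(\delta^2)$, and
\begin{equation}\label{eq:increment}
\Psi(\pi_{\alpha'},\alpha')-\Psi(\pi_\alpha,\alpha)=-(\alpha'-\alpha)k(\pi_{\alpha'})+O(\delta^2),
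\end{equation}
with an implied constant depending only on $d$ and $\theta$.

\emph{Step 3: summation.} The function $Q$ is nondecreasing. It is the infimum over $R$ of the polynomials $\alpha\mapsto\EE a_{\alpha,R}^2$, so it is right-continuous on $[0,1)$. By \eqref{eq:BI}, on $(0,1]$ it is also the supremum of the polynomials $\alpha\mapsto\EE(a^\circ_{\alpha,R})^2$, so it is left-continuous there. Sum \eqref{eq:increment} over a partition of $[0,1]$ and let the mesh tend to zero. The total error is $O(\max\delta)$, which tends to $0$. Also $k(\pi_\alpha)$ is monotone in $\alpha$, so it is Riemann integrable. We obtain $0-h_*(J)=-\int_0^1k(\pi_\alpha)\,d\alpha$.
\end{proof}

\subsection{Existence of good models}
The next statement is contained in the preprint \cite{OAI}, which also covers $J=J_{rec}$. We need only the easier strict inequality, and give a short proof to keep the paper self-contained. The observation process is that of Nam, Sly and Zhang \cite{NSZ}. As in \cite{OAI}, the goal is to recover it from its innovations; we do this with the Efron--Stein inequality.

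\begin{lemma}\label{lem:fbfiid}
If $(d-1)\theta^2<1$ then $\mu^{\FB}$ is a factor of iid.
\end{lemma}
\begin{proof}
Let $x\sim\mu^{\FB}$ and $Y_v(t)=tx(v)+\beta_v(t)$ for $v\in\Gamma$, where the $\beta_v$ are independent standard Brownian motions, independent of $x$. For $y\in\RR^{\Lambda_R}$ let $m^R(y)$ be the vector of mean spins in the free-boundary model on $\Lambda_R$ with external fields $y$. By Bayes' rule, $m^R_v(Y(t))$ is the conditional mean of $x(v)$ given the paths in $\Lambda_R$ up to time $t$. By L\'evy's characterization, the innovations
\[ W_v^R(t)=Y_v(t)-\int_0^tm^R_v(Y(s))\,ds\qquad(v\in\Lambda_R) \]
are independent standard Brownian motions. Martingale convergence shows that $W^R_v$ converges in $L^2$, uniformly on bounded time intervals, to
\[ W_v(t)=Y_v(t)-\int_0^t\EE\big[x(v)\bigm| Y(s'),\,s'\le s\big]\,ds . \]
So $W$ is an iid family which is an equivariant function of $Y$. Since $x(e)=\lim_{t\to\infty}Y_e(t)/t$, it suffices to show that $Y_e(t)$ is measurable with respect to $W$ for each fixed $t$.

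On a tree, an effective field $b$ is passed across an edge as $\arctanh(\theta\tanh b)$, whose derivative lies in $[0,\theta]$. Therefore
\[ 0\le\partial m_v^R/\partial y_w\le C_{vw}:=\theta^{\dist(v,w)} . \]
By Haagerup's inequality \cite{Haa}, the distance-$j$ adjacency operator has norm at most $(j+1)\sqrt{d(d-1)^{j-1}}$ on $\ell^2(\Gamma)$, for $j\ge1$. So $C$ is a bounded operator, and the numbers $\kappa_v=\exp(tC)_{ev}$ are square-summable.

For continuous paths $w=(w_v)_{v\in\Lambda_R}$, solve $y(s)=w(s)+\int_0^sm^R(y(s'))\,ds'$ and let $\Phi_R(w)=y_e(t)$. Then $Y_e(t)=\Phi_R(W^R)$. Gr\"onwall's inequality, applied coordinatewise, gives
\begin{equation}\label{eq:lip}
\abs{\Phi_R(w)-\Phi_R(w')}\le\sum_v\kappa_v\sup_{s\le t}\abs{w_v(s)-w'_v(s)} .
\end{equation}
For $L\le R$, let $\Phi_{R,L}$ be obtained by averaging $\Phi_R$ over independent Brownian inputs outside $\Lambda_L$. The Efron--Stein inequality, \eqref{eq:lip} and Doob's inequality give
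\[ \EE\abs*{Y_e(t)-\Phi_{R,L}(W^R)}^2\le4t\sum_{v\notin\Lambda_L}\kappa_v^2 . \]
The function $\Phi_{R,L}$ depends only on the paths in $\Lambda_L$ and also satisfies \eqref{eq:lip}. So for fixed $L$, the difference $\Phi_{R,L}(W^R)-\Phi_{R,L}(W)$ tends to $0$ in $L^2$ as $R\to\infty$. The squared $L^2$ distance from $Y_e(t)$ to the functions of $W$ is thus at most $4t\sum_{v\notin\Lambda_L}\kappa_v^2$. Let $L\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:free}}
If $J>J_{uniq}$ then $\mu^+\ne\mu^-$. The state $\mu^{\FB}$ is ergodic and flip-invariant, so it is not a mixture of these two. Part 1 now follows from Proposition~\ref{prop:gap}.

Part 2 follows from Proposition~\ref{prop:bounds}, equation \eqref{eq:agree} and Lemma~\ref{lem:bethe}.

For part 3, suppose $J\le J_{rec}$. Since $\mu^{\FB}$ depends continuously on $J$, Lemma~\ref{lem:fbfiid} shows that it is a weak limit of factors of iid. By Lemma~\ref{lem:fiid} its entropy is finite over every $\Sigma$, and so equals $h_*(J)$. In this range $\pi_0=\delta_0$, so both integrals in \eqref{eq:hstar} vanish.

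Now suppose $J>J_{rec}$. A typical $\Sigma$ gives entropy $-\infty$ by \cite{Shr23b}. To get a finite value, let $\sigma_n\colon\FF_r\to\Sym(n)$ be a uniformly random homomorphism. The $\f$ invariant is the exponential growth rate of the expected number of good models \cite{Bow}, and $\f(\mu^{\FB})>-\infty$. As there are only $2^n$ configurations, there is $C_1$ such that for each neighborhood $\calO$ of $\mu^{\FB}$, the set $\Omega(\sigma_n,\calO)$ is nonempty with probability at least $e^{-C_1n}$ for infinitely many $n$. On the other hand, $\sigma_n$ fails any fixed standard of soficity with superexponentially small probability (see \cite[Section 2.2]{Shr23a}). A diagonal choice gives a sofic approximation with good models for $\mu^{\FB}$, and by part 2 its entropy is $h_*(J)$. \qed

\medskip
\emph{Remarks}:
\begin{enumerate}
\item Sofic entropy is at most Rokhlin entropy, which for this essentially free action is at most $\overline h(\mu^{\FB})$ by Seward's bound \cite{Sew}. Some $\Sigma$ attains $\overline h(\mu^{\FB})=h_*(J)$, so the Rokhlin entropy of $\mu^{\FB}$ is $h_*(J)$ at every temperature.
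\item For $J>J_{rec}$ we do not have a description, in terms of the graphs alone, of the sofic approximations over which the entropy is finite.
\end{enumerate}

\end{document}
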